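\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd, hyperref}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Qpbar}{\overline{\bQ}_p}
\newcommand{\Zpbar}{\overline{\bZ}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\Thetabar}{\overline{\Theta}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ord}{\mathrm{ord}}
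\newcommand{\CNL}{\mathrm{CNL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Art}{Art}

\theoremstyle{definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{pp}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}

\title[A short proof of residually reducible modularity]{A short proof of the modularity of residually reducible ordinary Galois representations of rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Dotto--Thorne modularity theorem for ordinary, residually reducible Galois representations over totally real fields. It consists of one Taylor--Wiles patching argument, applied to the split residual representation, and a level-lowering argument on definite quaternion algebras.
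\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
The Taylor--Wiles method compares a Galois deformation ring with a Hecke algebra. When the residual representation is reducible it meets two obstacles. Taylor--Wiles places no longer kill the dual Selmer group, and the Hecke algebra, which sees only traces, no longer receives a map from a deformation ring.

Skinner and Wiles \cite{SW99} got around these obstacles by patching at one-dimensional primes and spreading modularity by a connectedness argument. This needs the reducible locus to be small, which they, and later Pan \cite{Pan22}, could arrange when the residual characters cut out an abelian extension of $\bQ$. Dotto and Thorne \cite{DT26} recently treated arbitrary totally real fields. They run the Skinner--Wiles argument on rings that have already been patched once, apply the result to auxiliary lifts built by the method of Fakhruddin--Khare--Patrikis \cite{FKP22}, and remove the auxiliary ramification using the bad reduction of Shimura curves.

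\subsection{Results of this paper}
We give a new proof of their main theorem, \cite[Thm.\ 1.2.1]{DT26}.

\begin{thm}\label{thm_main}
Let $p$ be an odd prime and $F$ a totally real field. Suppose that $\rho : G_F \to \GL_2(\Qpbar)$ is continuous and irreducible, and that:
\begin{enumerate}
\item $\rho$ has determinant $\epsilon^{-1}$ and ramifies at only finitely many places.
\item $\rho$ is ordinary of some weight $\lambda \in (\bZ^2_+)^{\Hom(F, \Qpbar)}$.
\item The semisimplified reduction of $\rho$ is a sum of characters $\chibar_1 \oplus \chibar_2$ which remain distinct on $G_{F(\zeta_p)}$.
\end{enumerate}
Then $\rho \cong r_{\pi, \iota}$ for an isomorphism $\iota : \Qpbar \to \mathbb{C}$ and an $\iota$-ordinary, regular algebraic, cuspidal automorphic representation $\pi$ of $\GL_2(\bA_F)$ of weight $\iota\lambda$.
\end{thm}

The proof uses the usual ingredients of an ordinary modularity lifting theorem: the Galois representations of Hilbert modular forms with local-global compatibility, base change, the Jacquet--Langlands correspondence, Hida theory, Poitou--Tate duality, and the irreducibility of two local lifting rings. Eisenstein series supply residual automorphy.

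No result of \cite{DT26} is used. We also need none of the following parts of that proof: the second patching argument; pseudodeformation rings; bounds for the reducible and dihedral loci; connectedness theorems; normality of local lifting rings; vanishing of adjoint Selmer groups in characteristic zero; large image theorems; the construction of auxiliary $p$-adic lifts; and integral models of Shimura curves.

\subsection{Methods}
As in \cite{Kha04, Tho16, DT26}, we show that $\rho$ modulo $\varpi^N$ is automorphic at an auxiliary level $T$, remove $T$ with a loss of precision that we control, and let $N$ grow.

\subsubsection{The dual Selmer group}
We choose a lattice in $\rho$ whose reduction $\rhobar$ is \emph{split}. Writing $\chibar = \chibar_1/\chibar_2$ and $\omega = \epsilon \bmod p$, we have
\[ \ad^0 \rhobar(1) = \chibar\omega \oplus \omega \oplus \chibar^{-1}\omega. \]
Taylor--Wiles places kill the classes in the middle summand. At a place whose Frobenius is close to complex conjugation there are two Steinberg conditions, differing by a sign, and $\rho \bmod \varpi^N$ satisfies both. One kills classes in the first summand, and the other kills classes in the third. Using both signs we kill the whole dual Selmer group. The global lifting rings are then quotients of a domain $R_\infty$, which is a power series ring over the local lifting ring.

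\subsubsection{Passing to traces}
We rigidify lifts by making a complex conjugation diagonal. The diagonal torus still acts on them, and the Hecke algebras are quotients of its ring of invariants $P \subset R_\infty$. The dimension of $R_\infty$ exceeds the depth of the patched module by exactly one, and passing to invariants lowers the dimension. Since $P$ is a domain, the patched module is faithful. The reducible locus never has to be examined.

\subsubsection{Lowering the level}
If $q \equiv -1 \bmod p^n$, the permutation representation of $\PGL_2(\bF_q)$ on $\bP^1(\bF_q)$ has three layers modulo $p^n$. Two are trivial, and the middle one deforms to a family of cuspidal representations. The parameter of this family is a trace of inertia. A determinant identity then shows that, at an unramified $\rho$, the newforms contribute only bounded torsion to the middle layer. This replaces Mazur's principle.

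\subsection{Related works}
Proving modularity by $p$-adic approximation is Khare's idea \cite{Kha04}. The closest model for \S\ref{sec_lifting} is Thorne's treatment of the residually dihedral case \cite{Tho16}. From it we take the combination of Taylor--Wiles places with Steinberg places close to complex conjugation, and the use of Fitting ideals. Such Steinberg places also appear in \cite{DT26}, with a single sign, where they bound the reducible locus. Another approximation argument, which gives potential modularity, is in \cite{Tho26}. The description of rings of traces as torus invariants belongs to the theory of generalised matrix algebras \cite{BC09, WE18}, and the formulae behind it go back to \cite{Wil88}.

Our level-raising combines the arguments of Ribet \cite{Rib84} and Taylor \cite{Tay89} with Carayol's change of type \cite{Car89}. The family of cuspidal representations is a quotient of the projective envelope studied in \cite{Pai14}; we construct it by the trace argument of \cite{Car94}. The proof of residual automorphy is a variant of those in \cite[\S 5.6]{Pan22} and \cite[\S 6]{DT26}. What we believe to be new is the patching of torus invariants for split $\rhobar$, using both signs, and the level-lowering argument of \S\ref{subsec_lowering}.

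\subsection{Structure of this paper}
Section \ref{sec_forms} sets up the Hecke modules. Section \ref{sec_lifting} contains the patching argument, and Section \ref{sec_level} the two results on changing the level. Section \ref{sec_deduction} proves Thm.\ \ref{thm_main}.

\subsection{Notation}
For a place $v$ of $F$ we write $G_v \subset G_F$ for a decomposition group. For finite $v$, we write $I_v$ for the inertia group, $\varpi_v$ for a uniformizer, $k(v)$ for the residue field, $q_v$ for its order, and $\Frob_v \in G_v$ for a geometric Frobenius lift. The Artin map sends uniformizers to geometric Frobenius lifts. The cyclotomic character is $\epsilon$, so that $\epsilon^{-1}(\Frob_v) = q_v$ for $v \nmid p$, and $\omega$ is its reduction. The set of $p$-adic places is $S_p$, and $G_{F,\Sigma}$ is the Galois group of the maximal extension unramified outside $\Sigma$ and infinity.

We let $E \subset \Qpbar$ be a sufficiently large finite extension of $\bQ_p$, with integers $\cO$, uniformizer $\varpi$ and residue field $k$. We put $M^\vee = \Hom_\cO(M, E/\cO)$ and $h^i = \dim_k H^i$. The category of complete Noetherian local $A$-algebras with residue field $k$ is $\CNL_A$.

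Let $\bZ^2_+$ be the set of pairs of integers $\lambda_1 \geq \lambda_2$. A representation is \emph{ordinary of weight $\lambda$} if for each $v \in S_p$ it has a $G_v$-stable line such that the characters $\psi_v$ on the line and $\psi'_v$ on the quotient satisfy
\[ \psi_v(\Art x) = \prod_{\tau : F_v \to \Qpbar} \tau(x)^{-\lambda_{\tau,2}}, \qquad \psi'_v(\Art x) = \prod_{\tau : F_v \to \Qpbar} \tau(x)^{-\lambda_{\tau,1}-1} \]
for all $x \in F_v^\times$ close to $1$.

We fix $\iota$, write $r_\pi = r_{\pi,\iota}$, and use ``$\iota$-ordinary'' as in \cite{Ger19}. Weight $0$ corresponds to parallel weight $2$. For cuspidal, regular algebraic $\pi$, the representation $r_\pi$ is irreducible and compatible with the local Langlands correspondence away from $p$ \cite{Car86, Tay89}. It is ordinary if $\pi$ is $\iota$-ordinary \cite{Wil88, Ger19}.

For $v \nmid p$ and a sign $s = \pm 1$, we also write $s$ for the unramified character taking $\varpi_v$ to $s$, and $\St(s)$ for the corresponding twist of the Steinberg representation. If $\pi_v = \St(s)$, then $r_\pi|_{G_v} \sim \left(\begin{smallmatrix} s & * \\ 0 & s\epsilon^{-1} \end{smallmatrix}\right)$.

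\subsection{AI disclosure}
This paper was written by an AI system and has not been refereed.

\section{Recollections on ordinary automorphic forms}\label{sec_forms}

\subsection{Definitions and assumptions}\label{subsec_assumptions}
Until the end of \S\ref{sec_level}, $\rho$ is as in Thm.\ \ref{thm_main} and $\rhobar = \diag(\chibar_1, \chibar_2)$. We also assume the following, which will be arranged in \S\ref{sec_deduction}.
\begin{itemize}
\item[(A1)] The degree $d = [F : \bQ]$ is even.
\item[(A2)] For $v \in S_p$, $\rhobar|_{G_v}$ is trivial, $[F_v : \bQ_p] > 4$, and $\psi_v \circ \Art$ kills the roots of unity of $F_v$.
\item[(A3)] $\rho$ is unramified outside a finite set $S = S_p \sqcup S_0$. For $v \in S_0$, $\rhobar|_{G_v}$ is trivial (so $q_v \equiv 1 \bmod p$) and $\rho|_{G_v}$ has semisimplification $1 \oplus \epsilon^{-1}$.
\end{itemize}
Fix a complex conjugation $c$, and number the characters so that $\rhobar(c) = \diag(1,-1)$. The character $\chibar = \chibar_1/\chibar_2$ is totally odd. Its order is prime to $p$, so we can fix
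\[ \gamma_0 \in G_{F(\zeta_{p^\infty})} \quad \text{with} \quad \chibar(\gamma_0) \neq 1. \]

Call a lift $r$ of $\rhobar$ \emph{normalised} if $\det r = \epsilon^{-1}$ and $r(c) = \diag(1,-1)$. Every continuous $r : G_F \to \GL_2(\Qpbar)$ with determinant $\epsilon^{-1}$ and semisimplified reduction $\rhobar$ is conjugate to a normalised lift. Indeed, in an eigenbasis for $c$ of a stable lattice the reduction is triangular, and conjugating by $\diag(a,1)$, where $a$ has small valuation of the appropriate sign, makes it diagonal. We may therefore take $\rho$ to be a normalised lift over $\cO$.

Fix a place $\fw \notin S$ with $\rhobar(\Frob_\fw) = \rhobar(c\gamma_0)$. Then $q_\fw \equiv -1 \bmod p$ and $\chibar(\Frob_\fw) \neq -1$, so $H^0(G_\fw, \ad\rhobar(1)) = 0$. The lifting ring of $\rhobar|_{G_\fw}$ is thus formally smooth of relative dimension $4$, and so equals its unramified quotient. In other words, every lift of $\rhobar$ is unramified at $\fw$.

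For $v \in S_p$ let $\Lambda_v = \cO\llbracket \cO_{F_v}^\times/\text{torsion} \rrbracket$, and let $\Lambda = \widehat{\otimes}_{v \in S_p} \Lambda_v$, a power series ring in $d$ variables. Let $\cA$ be the set of $\iota$-ordinary cuspidal $\pi$ of weight $0$ and trivial central character such that $r_\pi$ has semisimplified reduction $\rhobar$ and the characters $\psi_v \circ \Art$ of $r_\pi$ kill roots of unity. The characters $\psi_v$ define homomorphisms $\psi_\rho : \Lambda \to \cO$ and $\psi_\pi : \Lambda \to \Zpbar$ for $\pi \in \cA$.

Let $\bT = \Lambda[t(\gamma) : \gamma \in G_F]$ be a polynomial ring, and extend $t$ linearly to $\cO[G_F]$. Extend $\psi_\rho$ and $\psi_\pi$ to homomorphisms $x_\rho$ and $x_\pi$ on $\bT$ by sending $t(\gamma)$ to $\tr \rho(\gamma)$ and $\tr r_\pi(\gamma)$ respectively. Put $\fp = \ker x_\rho$.

\begin{defn}
If $M$ is a $\bT$-module that is finite over $\Lambda$, then $e(M)$ is the least integer $e \geq 0$ such that $\varpi^e$ kills $M/\fp M$, or $\infty$ if there is none.
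\end{defn}

If $M' \to M \to M'' \to 0$ is exact, then $e(M'') \leq e(M) \leq e(M') + e(M'')$.

\subsection{Hecke modules}\label{subsec_hecke}
Let $D$ be a totally definite quaternion algebra over $F$, split at $S_p \cup \{\fw\}$, and let $\mathbb{G} = (D \otimes_F \bA_F^\infty)^\times/\bA_F^{\infty,\times}$. For an open compact subgroup $V \subset \mathbb{G}$ and a smooth $\cO[V]$-module $M$, let $\cS(V,M)$ be the space of $V$-equivariant functions $D^\times \backslash \mathbb{G} \to M$.

A \emph{level} is an open compact subgroup $U = \prod_{v \nmid p} U_v$ of the prime-to-$p$ part of $\mathbb{G}$ in which $U_\fw$ is the image of $1 + \varpi_\fw M_2(\cO_{F_\fw})$. For $n \geq 1$, let $V_n \subset \prod_{v \mid p} \PGL_2(\cO_{F_v})$ consist of the elements that are upper triangular modulo $p^n$, with ratio of diagonal entries congruent to a root of unity. Let $V_0$ be the product of the Iwahori subgroups. The stabilisers for the action of $UV_n$ on $D^\times \backslash \mathbb{G}$ are finite and embed in $U_\fw$, so they have order prime to $p$.

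For a finitely generated $\cO$-module $\sigma$ with a smooth action of $U$, put
\[ H(U,\sigma) = \Big( \varinjlim_n \cS(UV_n, \sigma^\vee)^{\ord}_\fm \Big)^\vee. \]
Here ``ord'' is the part on which the operators $\mathbf{U}_v$ ($v \in S_p$) are invertible, and $\fm$ is generated by $\varpi$ and the $T_v - \tr\rhobar(\Frob_v)$ for almost all $v$. The diamond operators at $p$ make $H(U,\sigma)$ a $\Lambda$-module.

On functions that factor through the reduced norm we have $T_v^2 = (1+q_v)^2$. If $\rhobar(\Frob_v) = \rhobar(\gamma_0)$, then $q_v \equiv 1 \bmod p$ and $\tr\rhobar(\Frob_v) \neq \pm 2$. Such functions therefore vanish on localising at $\fm$.

The next proposition collects the standard facts of Hida theory, combined with the Jacquet--Langlands correspondence $\pi \mapsto \pi^D$; see \cite{Hid89}, \cite[\S 3]{SW99} or \cite[\S 2]{All14}. They do not require $\rhobar$ to be irreducible.

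\begin{pp}\label{prop_hida}
The functor $H(U,-)$ is exact, and $H(U',\sigma) = H(U, \sigma \otimes \cO[U/U'])$ for levels $U' \subset U$. If $\sigma$ is $\cO$-free, then $H = H(U,\sigma)$ has the following properties.
\begin{enumerate}
\item $H$ is finite free over $\Lambda$, and $H/\fm_\Lambda H$ is dual to $\cS(UV_0, (\sigma/\varpi)^\vee)^{\ord}_\fm$.
\item If $\psi : \Lambda \to \Zpbar$ is given by a character of finite order, then $H \otimes_{\Lambda,\psi} \Qpbar$ is dual to $\bigoplus_\pi \Hom_U(\sigma, (\pi^D)^{\infty,p})$. The sum is over the $\pi \in \cA$ with $\psi_\pi = \psi$ that transfer to $D$.
\item $H \otimes_{\Lambda,\psi_\rho} E$ is dual to a space of ordinary forms of weight $\lambda$ on $D$. In particular, if the eigenvalues $T_v = \tr\rho(\Frob_v)$ occur in it, then the conclusion of Thm.\ \ref{thm_main} holds.
\end{enumerate}
\end{pp}

We say that $\pi$ \emph{contributes} to $H$ if its summand in (2) is non-zero, and we use the same word for Hecke-stable $\Lambda$-direct summands of $H$. Characters of finite order are Zariski dense, so $H$ embeds in the product of the spaces in (2). Identities between operators on $H$ can therefore be checked one $\pi$ at a time.

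The $\Lambda$-algebra generated by the $T_v$ in $\End H$ is compact, so it is a closed subring of $\prod_\pi \Zpbar$, where $\pi$ runs over the contributing representations. By the Chebotarev density theorem it contains $(\tr r_\pi(\gamma))_\pi$ for every $\gamma \in G_F$. Thus $\bT$ acts on $H$, through a reduced local quotient $\bT(H)$ that is finite over $\Lambda$. Any $\Lambda$-linear map commuting with almost all $T_v$ is $\bT$-linear. By exactness, $\bT$ also acts when $\sigma$ has torsion.

Say that $(U,\sigma)$ is \emph{unramified at $v$} if $D$ splits at $v$ and $U_v = \PGL_2(\cO_{F_v})$ acts trivially on $\sigma$. A \emph{Taylor--Wiles place} is a place $v \notin S$ with $q_v \equiv 1 \bmod p$ and $\chibar(\Frob_v) \neq 1$. Let $Q$ be a finite set of Taylor--Wiles places at which $(U,\sigma)$ is unramified, and let $\Delta_Q = \prod_{v \in Q} \Delta_v$, where $\Delta_v$ is the maximal $p$-quotient of $k(v)^\times$. Shrink each $U_v$ ($v \in Q$) to the kernel of the map from the Iwahori subgroup to $\Delta_v$ given by the ratio of diagonal entries. Let $H_Q$ be the localisation of the resulting module at the elements $\mathbf{U}_v - \chibar_1(\Frob_v)$, $v \in Q$.

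\begin{lemma}\label{lem_TW}
If $\sigma$ is $\cO$-free, then $H_Q$ is free over $\Lambda[\Delta_Q]$, with $\Delta_Q$-coinvariants $H$. For $\delta \in \Delta_Q$, the operator $\delta - 1$ lies in the image of $\fp$ in $\bT(H_Q)$.
\end{lemma}
\begin{proof}
We recall the usual argument (cf.\ \cite[\S 5]{Gee22}) to show that it allows $\rhobar$ to be reducible. The stabilisers have order prime to $p$, so $H_Q$ is free, and its coinvariants form the corresponding localisation at Iwahori level.

Let $v \in Q$. By Hensel's lemma, $X^2 - t(\Frob_v)X + q_v$ has roots $A$, $B$ in the Hecke algebra lifting $\chibar_1(\Frob_v)$, $\chibar_2(\Frob_v)$. No $\pi \in \cA$ is special at $v$, so the localisation at Iwahori level has the same rank as $H$. The stabilisation map $\mathbf{U}_v - B$, followed by the trace back to maximal level, is the unit $q_v A - B$. Hence stabilisation is an isomorphism.

Finally, let $\delta \in \Delta_v$. Local-global compatibility gives $\tau \in I_v$ with $t(\tau) = \delta + \delta^{-1}$ and $t(\tau\Frob_v) = \delta A + \delta^{-1}B$ on $H_Q$. Hence
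\[ (A - B)(\delta - 1) = \big(t(\tau\Frob_v) - t(\Frob_v)\big) - B\big(t(\tau) - 2\big). \]
Here $A - B$ is a unit, and both brackets on the right lie in $\fp$ because $\rho(\tau) = 1$.
\end{proof}

Two kinds of module will be used most often. Let $Z$ be a finite set of finite places, disjoint from $S_p \cup \{\fw\}$. In both cases the level is maximal outside $Z \cup \{\fw\}$.
\begin{itemize}
\item Take $D$ split at all finite places, $U_v$ Iwahori for $v \in Z$, and $\sigma = \cO$. We call the resulting module $H_0(Z)$.
\item Let $|Z|$ be even, and let $\eta = (\eta_v)_{v \in Z}$ be signs. Take $D$ ramified exactly at $Z$ and infinity. For $v \in Z$ let $U_v = D_v^\times/F_v^\times$ act on $\sigma = \cO$ by $\eta_v \circ \mathrm{Nrd}$. We call the resulting module $H_{\St}(Z,\eta)$.
\end{itemize}
The $\pi$ contributing to $H_{\St}(Z,\eta)$ are exactly the members of $\cA$ that are unramified outside $S_p \cup Z$ and have $\pi_v = \St(\eta_v)$ for $v \in Z$. They all contribute to $H_0(Z)$.

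\subsection{Ihara's lemma}\label{subsec_ihara}
Let $\sigma$ be $\cO$-free and $(U,\sigma)$ unramified at $v$. Put $H = H(U,\sigma)$, and let
\[ H' = H(U, \sigma \otimes \cO[\bP^1(k(v))]) \]
be the module with Iwahori level at $v$. It carries the Atkin--Lehner involution $W = \left(\begin{smallmatrix} 0 & 1 \\ \varpi_v & 0 \end{smallmatrix}\right)$. The inclusion of constants and the augmentation of $\cO[\bP^1(k(v))]$ induce maps $\alpha : H \to H'$ and $\beta : H' \to H$, with $\beta\alpha = q_v + 1$ and $\beta W \alpha = T_v$.

For a sign $s$, put $H^s = \ker\beta \cap \ker(W + s)$. Then $\ker(\beta, \beta W) = H^{+} \oplus H^{-}$.

\begin{lemma}\label{lem_ihara}\leavevmode
\begin{enumerate}
\item The map $(\beta, \beta W) : H' \to H \oplus H$ is surjective. The $\pi$ contributing to $H^s$ are those contributing to $H'$ with $\pi_v = \St(s)$.
\item If $H \neq 0$ and $\tr\rhobar(\Frob_v) = s(1+q_v)$, then $H^s \neq 0$.
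\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be $\sigma/\varpi$ or its dual, and consider the map $(f_1,f_2) \mapsto f_1 + Wf_2$ from $\cS(UV_0,M)^{\oplus 2}$ to the space with Iwahori level at $v$. If $(f_1,f_2)$ is in its kernel, then the $f_i$ are invariant under $\mathrm{SL}_2(F_v)$. By strong approximation they factor through the reduced norm. So the map is injective after localising at $\fm$.

As the stabilisers have order prime to $p$, the spaces for $M$ and $M^\vee$ are in perfect duality, with the unramified Hecke operators self-adjoint. By transposition, the pair of trace maps in the other direction is surjective after localising at $\fm$. Now take ordinary parts and use Prop.\ \ref{prop_hida}(1). We find that, modulo $\fm_\Lambda$, the map $(\beta,\beta W)$ is surjective and the map $(\alpha, W\alpha) : H \oplus H \to H'$ is injective.

Nakayama's lemma gives the surjectivity in (1), so $H^s$ is a $\Lambda$-direct summand of $H'$. The rest of (1) follows because the Iwahori invariants of an unramified principal series are old, while $W$ acts by $-s$ on those of $\St(s)$.

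If $H^s = 0$, then $\beta : \ker(W+s) \to H$ is injective, and it is surjective by (1). Hence $\beta(1 - sW)\alpha = q_v + 1 - sT_v$ is injective on $H/\fm_\Lambda H$. Under the hypotheses of (2), this operator is nilpotent and the space is non-zero. This proves (2).
\end{proof}

\section{An automorphy lifting theorem mod $\varpi^N$}\label{sec_lifting}

\subsection{Statement of main result}
Write $\rho_N = \rho \bmod \varpi^N$. Call a place $v \notin S \cup \{\fw\}$ \emph{$N$-good} if $\rho_N(\Frob_v)$ is conjugate to $\rho_N(c)$ in $\rho_N(G_F)$. In that case $\rhobar(\Frob_v) = \diag(1,-1)$, and $\varpi^N$ divides both $1 + q_v$ and $\tr\rho(\Frob_v)$.

\begin{pp}\label{prop_lifting}
Let $N \geq 1$, let $T$ be a finite set of $N$-good places, and put $Z = S_0 \cup T$. Let $\eta = (\eta_v)_{v \in Z}$ be signs, with $\eta_v = 1$ for $v \in S_0$. Suppose that:
\begin{enumerate}
\item For each sign $s$, the following map is injective:
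\[ H^1(G_{F,S}, \chibar^{-s}\omega) \to \bigoplus_{v \in T,\ \eta_v = s} H^1(G_v, \chibar^{-s}\omega). \]
\item $|Z|$ is even and $H_{\St}(Z,\eta) \neq 0$.
\end{enumerate}
Then $e(H_0(Z)) \geq N$.
\end{pp}

\subsection{Weighted rings}
The following definition encodes an action of a one-dimensional torus.

\begin{defn}
A \emph{weighting} of $R \in \CNL_\cO$ is a morphism $\mu : R \to R\llbracket u \rrbracket$ such that $R$ has topological generators $x_1, \dots, x_n \in \fm_R$ with $\mu(x_i) = (1+u)^{w_i}x_i$ and $w_i \in \{-1,0,1\}$. For $j \in \bZ$, the elements of \emph{weight $j$} are those of
\[ R^{(j)} = \{ f \in R : \mu(f) = (1+u)^j f \}. \]
\end{defn}

\begin{lemma}\label{lem_weights}
Let $R$ be a weighted ring.
\begin{enumerate}
\item $R^{(0)}$ lies in $\CNL_\cO$. It is topologically generated by the $x_i$ with $w_i = 0$ and the products $x_ix_j$ with $w_i = 1$, $w_j = -1$.
\item A surjection of weighted rings, compatible with the weightings, is surjective in weight $0$.
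\item If $R$ is a domain and $R \neq R^{(0)}$, then $\dim R^{(0)} < \dim R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Grouping monomials in the $x_i$ by weight writes any $f \in R$ as a convergent sum $\sum_j f_j$ with $f_j \in R^{(j)}$. Such an expression is unique, because the series $(1+u)^j$ are linearly independent over each ring $R/\fm_R^m$. So $R^{(j)}$ consists of the series whose monomials all have weight $j$. This gives (1) and (2).

For (3), let $A = \bigoplus_j R^{(j)} = R^{(0)}[x_1, \dots, x_n]$, a dense subring of $R$, and let $\fn = (\varpi, x_1, \dots, x_n)A$. We have $A \cap \fm_R^m = \fn^m$: write an element of the left side as an $R$-linear combination of monomials of degree $m$ in $\varpi, x_1, \dots, x_n$, and take its part of each weight. Hence $R$ is the completion of $A_\fn$.

The complete local domain $R^{(0)}$ is universally catenary, and $A_\fn$ has the same residue field. The dimension formula therefore gives
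\[ \dim R = \dim A_\fn = \dim R^{(0)} + \operatorname{trdeg}_{R^{(0)}} A. \]
A non-zero element of non-zero weight is transcendental over $R^{(0)}$, so the last term is positive.
\end{proof}

\subsection{Deformation rings}\label{subsec_rings}
For $v \in S$, let $R_v^\square$ be the universal ring for lifts of $\rhobar|_{G_v}$ with determinant $\epsilon^{-1}$. The quotient of a ring \emph{cut out} by a set of $\Zpbar$-points is its quotient by the intersection of their kernels.
\begin{itemize}
\item For $v \in S_0$, let $R_v$ be the quotient of $R_v^\square$ cut out by the lifts with semisimplification $1 \oplus \epsilon^{-1}$.
\item For $v \in S_p$, let $R_v$ be the quotient of $R_v^\square \widehat{\otimes}_\cO \Lambda_v$ cut out by the pairs $(r,\psi)$ such that $r$ has a $G_v$-stable line on which $I_v$ acts by $\psi \circ \Art^{-1}$.
\end{itemize}

\begin{pp}\label{prop_local}
The ring $R_\loc = \widehat{\otimes}_{v \in S} R_v$ is a domain of dimension $1 + 3|S| + 2d$.
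\end{pp}
\begin{proof}
Each $R_v$ is reduced and $\cO$-flat. By \cite[Lem.\ 3.4.12]{Kis09}, it is enough to know that $R_v[1/p]$ is geometrically irreducible, of dimension $3$ if $v \in S_0$ and $3 + 2[F_v : \bQ_p]$ if $v \in S_p$.

For $v \in S_0$ this is \cite[Prop.\ 3.1]{Tay08}; see \cite[\S 3]{Gee22} for the version with fixed determinant.

For $v \in S_p$, consider the analogous ring with varying determinant, in which both diagonal characters kill roots of unity. Its generic fibre is geometrically irreducible of dimension $4 + 3[F_v : \bQ_p]$, by \cite[Lem.\ 3.11, Prop.\ 3.14]{Tho15}. Since $p$ is odd, twisting identifies it with a power series ring over $R_v$ in $1 + [F_v : \bQ_p]$ variables. (See also \cite[\S 1.4]{All14}.)
\end{proof}

Conjugating the universal lift by $\diag(1+u,1)$, and fixing $\Lambda_v$, defines a map $R_v \to R_v\llbracket u \rrbracket$. To see that it is well defined, note that each specialisation $u \in \varpi\cO$ preserves the defining set of points. This map is a weighting, in which the matrix entries $r_{ij}(\gamma)$ have weight $j - i$. Hence $R_\loc$ is weighted.

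Now take $T$ and $\eta$ as in Prop.\ \ref{prop_lifting}, and let $Q$ be a finite set of Taylor--Wiles places. Let $R_Q \in \CNL_\Lambda$ be the universal ring for normalised lifts $r$ of $\rhobar$ to $G_{F,S \cup T \cup Q}$ which define points of $R_v$ for $v \in S$, and which satisfy
\begin{equation}\label{eq_steinberg}
\tr r(\Frob_v) = \eta_v(1+q_v), \qquad (r(\Frob_v) - \eta_v)(r(\tau) - 1) = 0
\end{equation}
for $v \in T$ and $\tau \in I_v$. We do not pass to conjugacy classes, so $R_Q$ exists even though $\rhobar$ is split. The same conjugation defines a weighting of $R_Q$, compatible with the map $R_\loc \to R_Q$.

Traces have weight $0$, so $t(\gamma) \mapsto \tr r(\gamma)$ defines a map $\bT \to R_Q^{(0)}$.

\begin{lemma}\label{lem_R_to_T}
Let $H = H_{\St}(Z,\eta)$. There is a surjection of $\bT$-algebras $R_Q^{(0)} \to \bT(H_Q)$, and $R_Q \neq R_Q^{(0)}$.
\end{lemma}
\begin{proof}
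For a normalised lift we have
\[ 2r_{11}(\gamma) = \tr r(\gamma) + \tr r(c\gamma), \qquad 2r_{22}(\gamma) = \tr r(\gamma) - \tr r(c\gamma), \]
\[ r_{12}(\gamma)r_{21}(\gamma') = r_{11}(\gamma\gamma') - r_{11}(\gamma)r_{11}(\gamma'). \]
By Lem.\ \ref{lem_weights}(1), the image of $\bT$ in $R_Q^{(0)}$ is dense.

If $\pi$ contributes to $H_Q$, then a normalised conjugate of $r_\pi$ defines a point $R_Q \to \Zpbar$ inducing $x_\pi$ on $\bT$. Together these points give a continuous map $R_Q^{(0)} \to \prod_\pi \Zpbar$. Its image is the closure of the image of $\bT$, which is $\bT(H_Q)$. At least one $\pi$ contributes, and $r_\pi$ is irreducible, so some $r_{12}(\gamma) \in R_Q^{(1)}$ is non-zero.
\end{proof}

\subsection{Selmer groups}
The first lemma uses only the assumptions of \S\ref{subsec_assumptions}, and will produce both $T$ and $Q$. Compare \cite[\S 5]{Tho16} and \cite[\S 4.1]{DT26}.

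\begin{lemma}\label{lem_chebotarev}
Let $\nu \in \{\omega, \chibar\omega, \chibar^{-1}\omega\}$, let $\gamma \in \ker\nu$, let $n \geq 1$, and let $\Sigma \supset S$ be finite. There is a set $X$ of $h^1(G_{F,\Sigma},\nu)$ places, avoiding any given finite set, such that:
\begin{enumerate}
\item For $v \in X$, $\rho_n(\Frob_v)$ is conjugate to $\rho_n(\gamma)$ in $\rho_n(G_F)$.
\item The map $H^1(G_{F,\Sigma},\nu) \to \bigoplus_{v \in X} H^1(G_v,\nu)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma = \rho(G_F)$ and $\Gamma_i = \Gamma \cap (1 + \varpi^i M_2(\cO))$. The character $\nu$ factors through $\Gamma/\Gamma_1$, which has order prime to $p$. Hence $H^1(\Gamma,\nu) = \Hom_\Gamma(\Gamma_1, k(\nu))$.

Each $\Gamma_i/\Gamma_{i+1}$ embeds in $\ad\rhobar$. So if $H^1(\Gamma,\nu) \neq 0$, then $k(\nu)$ shares a simple $\bF_p[G_F]$-subquotient with $k(\chibar^j)$ for some $j \in \{-1,0,1\}$. This forces $\ker\nu = \ker\chibar^j$. But $\ker\nu$ contains exactly one of $c$ and $\gamma_0$, while $\ker\chibar^j$ contains both or neither. Thus $H^1(\Gamma,\nu) = 0$.

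Let $\xi$ be a cocycle with non-zero class in $H^1(G_{F,\Sigma},\nu)$. By inflation-restriction, $\xi$ is non-zero on $\ker\rho$. We can therefore choose $\gamma' \in \ker\rho$ with $\xi(\gamma'\gamma) = \xi(\gamma') + \xi(\gamma) \neq 0$. For infinitely many $v$, $\Frob_v$ is conjugate to $\gamma'\gamma$ in the finite extension cut out by $\rho_n$ and $\xi$. For such $v$, the character $\nu|_{G_v}$ is trivial and $\xi|_{G_v}$ is a non-zero homomorphism. Each place chosen in this way shrinks the kernel in (2), and the lemma follows.
\end{proof}

\begin{lemma}\label{lem_generators}
In the situation of Prop.\ \ref{prop_lifting}, put
\[ q = h^1(G_{F,S \cup T},\omega), \qquad g = 1 + q - d - 3|S|. \]
For each $n \geq 1$ there is a set $Q$ of $q$ Taylor--Wiles places, all with $q_v \equiv 1 \bmod p^n$, such that $R_Q$ is topologically generated over $R_\loc$ by $g$ elements.
\end{lemma}
\begin{proof}
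Let $Q$ be given by Lem.\ \ref{lem_chebotarev}, applied modulo $p^n$ with $\nu = \omega$, $\gamma = \gamma_0$ and $\Sigma = S \cup T$. We have $\ad^0\rhobar = \chibar \oplus 1 \oplus \chibar^{-1}$.

A tangent vector of $R_Q$ relative to $R_\loc$ is a lift $(1 + x\xi)\rhobar$ to $k[x]/(x^2)$, where $\xi$ is a cocycle in $\ad^0\rhobar$ vanishing at $c$ and on $G_v$ for $v \in S$. A coboundary vanishing at $c$ comes from a diagonal matrix, and so is zero. Thus $\xi$ is determined by its class.

Let $v \in T$. As $q_v \not\equiv 1 \bmod p$, the homomorphism $\xi_{11}|_{G_v}$ is unramified, and the first equation of \eqref{eq_steinberg} shows that it is zero. The second equation shows that $\xi_{21}$ (if $\eta_v = 1$) or $\xi_{12}$ (if $\eta_v = -1$) vanishes on $I_v$. That entry then has trivial local class, since $\chibar(\Frob_v) = -1$. So the class of $\xi|_{G_v}$ lies in $H^1(G_v,\chibar^{\eta_v})$, which is one-dimensional.

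The relative tangent space therefore embeds in the Selmer group $H^1_\cL$ with the following local conditions, and the unramified condition elsewhere.
\[
\begin{array}{c|cccc}
 & v \mid \infty & v \in S & v \in T & v \in Q \\ \hline
\cL_v & 0 & 0 & H^1(G_v,\chibar^{\eta_v}) & H^1(G_v,\ad^0\rhobar) \\
\dim\cL_v - h^0(G_v,\ad^0\rhobar) & -1 & -3 & 0 & 1
\end{array}
\]
We have $h^0(G_F,\ad^0\rhobar) = 1$ and $h^0(G_F,\ad^0\rhobar(1)) = 0$. The Greenberg--Wiles formula \cite[\S 2.3]{DDT} now gives $h^1_\cL - h^1_{\cL^\perp} = g$.

It remains to show that $H^1_{\cL^\perp} = 0$. A class in this group is locally trivial at $Q$. Its $\omega$-component thus lies in $H^1(G_{F,S \cup T},\omega)$, and vanishes by the choice of $Q$.

Consider its $\chibar^{-s}\omega$-component. At $v \in T$ this character is trivial and $q_v \not\equiv 1 \bmod p$, so every local class is unramified. The component therefore lies in $H^1(G_{F,S},\chibar^{-s}\omega)$. At each $v \in T$ with $\eta_v = s$ it is orthogonal to all of $H^1(G_v,\chibar^s)$, hence locally trivial. It vanishes by hypothesis (1) of Prop.\ \ref{prop_lifting}.
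\end{proof}

\subsection{Proof of Prop.\ \ref{prop_lifting}}
For each $n \geq 1$ choose a set $Q_n$ as in Lem.\ \ref{lem_generators}. The $g$ generators of $R_{Q_n}$ can be taken among the matrix entries, less suitable constants on the diagonal, so they have weights in $\{-1,0,1\}$. After passing to a subsequence, these weights do not depend on $n$. We obtain a weighted domain
\[ R_\infty = R_\loc\llbracket z_1, \dots, z_g \rrbracket, \qquad \dim R_\infty = 2 + d + q, \]
with surjections $R_\infty \to R_{Q_n}$ that respect the weightings.

Put $P = R_\infty^{(0)}$ and $H = H_{\St}(Z,\eta)$. By Lem.\ \ref{lem_weights} and Lem.\ \ref{lem_R_to_T}, $P$ is a complete Noetherian local domain of dimension at most $1 + d + q$, and we have surjections
\[ P \to R_{Q_n}^{(0)} \to \bT(H_{Q_n}). \]
Let $J_n$ be the kernel of the composite. The next lemma is the patching argument.

\begin{lemma}\label{lem_patching}
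For every $m \geq 1$ there is an $n$ with $J_n \subset \fm_P^m$.
\end{lemma}
\begin{proof}
If not, choose $f_n \in J_n \smallsetminus \fm_P^m$ for each $n$. Let $S_\infty = \Lambda\llbracket \bZ_p^q \rrbracket$, which has dimension $1 + d + q$. Choose surjections $\bZ_p^q \to \Delta_{Q_n}$ and $\Lambda[\Delta_{Q_n}]$-bases of $H_{Q_n}$. These bases have $a = \operatorname{rank}_\Lambda H \geq 1$ elements.

For fixed $j$ and large $n$, the action of $P$ on $H_{Q_n}/\fm_{S_\infty}^j$ is an $\cO$-algebra map $P \to M_a(S_\infty/\fm_{S_\infty}^j)$. It kills $f_n$, and its image contains the scalars by Lem.\ \ref{lem_TW}. For each $j$ there are only finitely many such maps, and $P$ is compact. After passing to a subsequence, we may assume that for each $j$ these maps are eventually constant, and that $f_n$ converges to some $f \notin \fm_P^m$.

In the limit we get a continuous map $P/(f) \to M_a(S_\infty)$. Its image is closed, so it contains $S_\infty$. The image is thus a finite extension of $S_\infty$ and has dimension $1 + d + q$. But $P$ is a domain and $f \neq 0$, so $\dim P/(f) < 1 + d + q$. This is a contradiction.
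\end{proof}

Let $b = \operatorname{rank}_\Lambda H_0(Z) \geq 1$. Choose $n$ with $J_n \subset \fm_P^{bN}$, write $Q = Q_n$, and put
\[ M = H_0(Z)_Q \otimes_\bT \bT(H_Q). \]
By Lem.\ \ref{lem_TW}, $M$ is generated by $b$ elements over $\bT(H_Q)$, and hence over $P$. Every $\pi$ contributing to $H_Q$ contributes to $H_0(Z)_Q$, so $\bT(H_Q)$ is a quotient of $\bT(H_0(Z)_Q)$. It follows that $M$ has full support over the reduced ring $\bT(H_Q)$, and so is faithful over it. Therefore
\[ \operatorname{Fitt}_P(M) \subset \operatorname{Ann}_P(M) = J_n \subset \fm_P^{bN}. \]

The places of $T$ are $N$-good, so $\rho_N$ satisfies \eqref{eq_steinberg} and defines a map $R_\infty \to R_Q \to \cO/\varpi^N$. On $R_\loc$ this is the reduction of the $\cO$-point given by $\rho$ itself. Lifting the images of the $z_i$ arbitrarily, we lift it to a map $x : R_\infty \to \cO$.

The $\cO$-module $M \otimes_{P,x} \cO$ has $b$ generators, and its Fitting ideal lies in $(\varpi^{bN})$. Its reduction $M \otimes_{P,x} \cO/\varpi^N$ is therefore not killed by $\varpi^{N-1}$. On this reduction $\bT$ acts through $x_\rho$, so it is a quotient of $H_0(Z)_Q/\fp$. By Lem.\ \ref{lem_TW}, $H_0(Z)_Q/\fp \cong H_0(Z)/\fp$. Hence $e(H_0(Z)) \geq N$. \qed

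\section{Level-lowering and level-raising}\label{sec_level}

\subsection{Statement of main results}
In this section $Z$ is any finite set of finite places, disjoint from $S_p \cup \{\fw\}$.

\begin{pp}\label{prop_lowering}
There is a constant $C \geq 0$, depending only on $\rho$, such that for every $N$-good place $v \notin Z$,
\[ \min\big(N,\ e(H_0(Z \cup \{v\}))\big) \leq 3e(H_0(Z)) + C. \]
\end{pp}

\begin{pp}\label{prop_raising}
Suppose that $|Z|$ is even and $H_{\St}(Z,\eta) \neq 0$. Let $u$, $v$ be distinct places outside $S_p \cup Z \cup \{\fw\}$. Suppose that $u$ is $1$-good, and let $\eta_v$ be a sign with $\tr\rhobar(\Frob_v) = \eta_v(1+q_v)$. Then there is a sign $\eta_u$ such that $H_{\St}(Z \cup \{u,v\},\eta) \neq 0$.
\end{pp}

\subsection{A family of cuspidal types}
Let $q$ be a prime power with $q \equiv -1 \bmod p$, and let $p^n$ be the exact power of $p$ dividing $q+1$. Put $G = \PGL_2(\bF_q)$. Modulo $p^n$, the constants in $\cO[\bP^1(\bF_q)]$ lie in the kernel of the augmentation. So $(\cO/p^n)[\bP^1(\bF_q)]$ has a $G$-stable filtration with graded pieces
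\begin{equation}\label{eq_layers}
\cO/p^n, \qquad \Thetabar, \qquad \cO/p^n,
\end{equation}
where $\Thetabar$ is the kernel of the augmentation modulo the constants.

Fix a generator $\delta$ of $\bF_{q^2}^\times/\bF_q^\times$. Let $\theta$ run over the non-trivial characters of this group of $p$-power order, up to inversion. Each gives a cuspidal representation $\sigma_\theta$ of $G$ over $\Qpbar$ \cite[\S 6]{BH06}. Its character takes the values
\[ q-1, \qquad -1, \qquad 0, \qquad -\theta(z) - \theta(z)^{-1} \]
at the identity, the non-trivial unipotent elements, the regular split elements, and the elliptic elements $z$, respectively. Put
\[ y_\theta = \theta(\delta) + \theta(\delta)^{-1} - 2, \qquad A = \cO[Y]\Big/\prod_\theta (Y - y_\theta). \]
The $y_\theta$ are distinct, so $A \otimes_\cO \Qpbar = \prod_\theta \Qpbar$. Also $\prod_\theta(-y_\theta) = \prod_\zeta (1-\zeta) = p^n$, where $\zeta$ runs over the non-trivial $p^n$-th roots of unity. Hence $Y$ is not a zero-divisor in $A$, and $A/(Y) = \cO/p^n$.

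\begin{lemma}\label{lem_family}
There is an $A[G]$-module $\Theta$, finite free over $A$, whose specialisation at $Y = y_\theta$ is $\sigma_\theta$ for each $\theta$, and for which $\Theta/Y\Theta \cong \Thetabar$.
\end{lemma}
\begin{proof}
Each $\theta(z) + \theta(z)^{-1}$ is given by an integer polynomial in $y_\theta$ that is independent of $\theta$ and has constant term $2$. So for $g \in G$ the tuple $(\tr\sigma_\theta(g))_\theta$ lies in $A$. Modulo $Y$ it equals $|\bP^1(\bF_q)^g| - 2$, which is the trace of $g$ on $\Thetabar$.

Let $B \subset G$ be the stabiliser of $\infty$, and let $L \subset \cO[\bF_q]$ be the kernel of the augmentation. As representations of $B$ we have $\Thetabar \cong L/p^n$ and $\sigma_\theta \cong L \otimes \Qpbar$, and the latter is irreducible. A basis of $L$ thus gives bases of $\Thetabar$ and of all the $\sigma_\theta$.

Since $p \nmid |B|$, the map $\cO[B] \to \End_\cO(L)$ is surjective. Choose $b_{ij} \in \cO[B]$ mapping to the elementary matrices. In each of our representations, the $(i,j)$ entry of $g$ is the trace of $gb_{ji}$. By the first paragraph, the matrix $(\sigma_\theta(g))_\theta$ has entries in $A$, and reduces modulo $Y$ to the matrix of $g$ on $\Thetabar$.
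\end{proof}

Suppose now that $q = q_v$, and view $\Theta$ as a representation of $\PGL_2(\cO_{F_v})$. If $\pi \in \cA$ and $\pi_v$ contains $\sigma_\theta$, then $\pi_v$ is supercuspidal of depth zero. We use two standard consequences \cite[\S\S 19, 34, 56]{BH06}.

First, $r_\pi|_{G_v}$ is induced from the unramified quadratic extension of $F_v$, and $I_v$ acts by $\theta \oplus \theta^{-1}$ through $\bF_{q^2}^\times$. So if $\tau \in I_v$ maps to $\delta$, then
\begin{equation}\label{eq_cuspidal}
\tr r_\pi(\Frob_v) = 0, \qquad \tr r_\pi(\tau) = 2 + y_\theta.
\end{equation}
Second, the units of the maximal order in the quaternion division algebra over $F_v$ act on the Jacquet--Langlands transfer of $\pi_v$ by $\theta \oplus \theta^{-1}$, and hence through a $p$-group.

\subsection{Proof of Prop.\ \ref{prop_lowering}}\label{subsec_lowering}
As $\rho$ is absolutely irreducible, there are $\gamma_1, \dots, \gamma_4 \in G_F$ whose images form a basis of $M_2(E)$. Put
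\[ \kappa = \det\big(t(\gamma_i\gamma_j)\big)_{1 \leq i,j \leq 4} \in \bT. \]
The trace form is non-degenerate, so $x_\rho(\kappa) \neq 0$. Let $C$ be its $\varpi$-adic valuation.

We use the notation of \S\ref{subsec_ihara}, with $H = H_0(Z)$ and $H' = H_0(Z \cup \{v\})$, and take $q = q_v$. For an $\cO[G]$-module $\sigma$ write $H(\sigma) = H(U,\sigma)$, where $U$ is the level of $H_0(Z)$. Since $\varpi^N$ divides $p^n$, the filtration \eqref{eq_layers} gives
\[ \min(N, e(H')) \leq e(H'/p^n) \leq 2e(H) + e(H(\Thetabar)). \]

By exactness, $\ker\beta$ surjects onto $H(\Thetabar)$. By Lem.\ \ref{lem_ihara}(1), $\beta W$ identifies $\ker\beta/(H^+ \oplus H^-)$ with $H$. So the cokernel of $H^+ \oplus H^- \to H(\Thetabar)$ is a quotient of $H$. It now suffices to show, for each sign $s$, that $\kappa$ kills the image of $H^s$ in $H(\Thetabar)/\fp$. Indeed, this gives $e(H(\Thetabar)) \leq e(H) + C$.

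Take $\tau$ as in \eqref{eq_cuspidal}, and define elements of $\cO[G_F]$ by
\[ a_0 = (\Frob_v - s)(\tau - 1), \qquad b_0 = \tau^{-1} - 1, \qquad a_i = b_i = \gamma_i \quad (1 \leq i \leq 4). \]
They have three properties.
\begin{enumerate}
\item[(a)] Each $t(a_0\gamma_j)$ kills $H^s$, because $r_\pi(a_0) = 0$ when $\pi_v = \St(s)$.
\item[(b)] Each $t(\gamma_ib_0)$ lies in $\fp$, because $\rho$ is unramified at $v$.
\item[(c)] $t(a_0b_0)$ acts on $H(\Theta)$ as $2sY$. Indeed, suppose that $\pi_v$ contains $\sigma_\theta$. Since $\det r_\pi(\tau) = 1$, \eqref{eq_cuspidal} shows that $r_\pi$ sends $(\tau-1)(\tau^{-1}-1)$ to the scalar $-y_\theta$, and sends $\Frob_v - s$ to a matrix of trace $-2s$.
\end{enumerate}

Any five $2 \times 2$ matrices are linearly dependent. So $\det(t(a_ib_j))_{0 \leq i,j \leq 4}$ is killed by every $x_\pi$, and acts as zero on $H(\Theta)$. Expanding along the row $i = 0$ and using (c), we obtain
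\begin{equation}\label{eq_identity}
2s\kappa Y + \sum_{j=1}^4 \kappa_j\, t(a_0\gamma_j) = 0 \quad \text{on } H(\Theta).
\end{equation}
Each cofactor $\kappa_j$ is, up to sign, a determinant with a column $(t(\gamma_ib_0))_i$. Thus $\kappa_j \in \fp$, by (b).

Lem.\ \ref{lem_family} gives an exact sequence
\[ 0 \to H(\Theta) \xrightarrow{\ Y\ } H(\Theta) \to H(\Thetabar) \to 0. \]
Let $f \in H(\Theta)$ lift an element of the image of $H^s$ in $H(\Thetabar)$. By (a), $t(a_0\gamma_j)f = Yf_j$ for some $f_j \in H(\Theta)$. Apply \eqref{eq_identity} to $f$ and cancel $Y$. The result is
\[ 2s\kappa f = -\sum_{j=1}^4 \kappa_jf_j \in \fp H(\Theta). \]
As $2s$ is a unit, this is what we had to show. \qed

\subsection{Proof of Prop.\ \ref{prop_raising}}
Write $H_{\St}(Z,\eta) = H(U,\sigma)$, and form $\Theta$ at the place $u$. We have $\tr\rhobar(\Frob_u) = 0 = 1 + q_u$ in $k$. By Lem.\ \ref{lem_ihara}, the module with Iwahori level at $u$ therefore has $\Lambda$-rank greater than twice that of $H(U,\sigma)$. Then \eqref{eq_layers} shows that $H(U,\sigma \otimes \Thetabar) \neq 0$, and hence $H(U,\sigma \otimes \Theta) \neq 0$.

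Apply Lem.\ \ref{lem_ihara}(2) to this last module at the place $v$. We get $\pi \in \cA$, unramified outside $S_p \cup Z \cup \{u,v\}$, such that $\pi_u$ contains some $\sigma_\theta$ and $\pi_z = \St(\eta_z)$ for all $z \in Z \cup \{v\}$.

Transfer $\pi$ to the definite algebra $D'$ ramified at $Z \cup \{u,v\}$, a set of even size. Define $(U',\sigma')$ as for $H_{\St}$ at the places other than $u$. Let $U'_u$ be the image of the units of the maximal order, acting trivially on $\sigma'$. The group $U'_u$ acts on $\pi^{D'}_u$ through a finite $p$-group $\Delta$, so $H(U',\sigma' \otimes \cO[\Delta]) \neq 0$.

Now $k[\Delta]$ is a successive extension of trivial modules. By exactness and Nakayama's lemma, $H(U',\sigma') \neq 0$. If $\pi'$ contributes to this module, then its transfer at $u$ is an unramified character trivial on the centre. So $\pi'_u = \St(\eta_u)$ for some sign $\eta_u$, and $\pi'$ contributes to $H_{\St}(Z \cup \{u,v\},\eta)$. \qed

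\section{Deduction of Thm.\ \ref{thm_main}}\label{sec_deduction}

\subsection{Preliminaries}
Let $\rho$ be as in Thm.\ \ref{thm_main}. We no longer assume (A1)--(A3).

We first note that an irreducible ordinary representation stays irreducible over any totally real finite Galois extension $F'/F$. Otherwise its restriction would be a sum of two $G_F$-conjugate, locally algebraic characters. As $F'$ is totally real, they would be finite order twists of one and the same power of $\epsilon$. This contradicts the definition of ordinary.

Consequently, soluble totally real base change preserves cuspidality of the automorphic representations below. Moreover, it is enough to prove Thm.\ \ref{thm_main} after such a base change, by soluble descent \cite[Lem.\ 1.3]{BLGHT} and the fact that being $\iota$-ordinary can be checked after soluble base change \cite[\S 5]{Ger19}.

\begin{lemma}\label{lem_residual}
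Suppose that $|S_p| \geq 2$, and that $\chibar_1$, $\chibar_2$ are unramified at all finite places and trivial at $S_p$. Let $F'/F$ be a totally real quadratic extension in which every place of $S_p$ is inert. Then there is an $\iota$-ordinary cuspidal representation $\pi$ of $\GL_2(\bA_{F'})$, of weight $0$ and trivial central character, such that $r_\pi$ has semisimplified reduction $(\chibar_1 \oplus \chibar_2)|_{G_{F'}}$ and is potentially unramified away from $p$.
\end{lemma}
\begin{proof}
Let $\phi$ be the quadratic character of $F'/F$, and $\fn$ its conductor. Put $\xi_1 = \phi[\chibar_1]$ and $\xi_2 = [\chibar_2]$, where the brackets denote Teichm\"uller lifts. The product $\xi_1\xi_2$ is totally odd. So there is an Eisenstein series of parallel weight $1$, level $\fn$ and character $\xi_1\xi_2$, with eigenvalues $T_v = \xi_1(v) + \xi_2(v)$ \cite[Prop.\ 3.4]{Shi78}.

For $v \in S_p$ we have $\xi_1(v) = -1$ and $\xi_2(v) = 1$. Stabilise the Eisenstein series so that $\mathbf{U}_v = -1$ at one place of $S_p$ and $\mathbf{U}_v = 1$ at the others. Scale it to have integral $q$-expansions that are not all zero modulo $\varpi$.

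There is a Hilbert modular form of level $1$, trivial character and some parallel weight $m > 0$ divisible by $p-1$ whose $q$-expansions are congruent to $1$ modulo $p$. (See \cite[\S 10.3]{Sil20} or \cite[\S 8]{DK23}, refining \cite[Lem.\ 1.4.2]{Wil88}.) Multiply by this form and apply the Deligne--Serre lemma \cite[Lem.\ 6.11]{DS74}. We obtain an eigenform $f$ of weight $m+1$ with the same residual eigenvalues for $T_v$ ($v \nmid p\fn$) and $\mathbf{U}_v$ ($v \in S_p$).

Suppose that $f$ is not cuspidal. Then its eigenvalues are $T_v = \xi'_1(v) + \xi'_2(v)q_v^m$ for characters $\xi'_i$ of finite order, and its unit eigenvalue for $\mathbf{U}_v$ must be $\xi'_1(v)$ at every $v \in S_p$. But $\xi'_1$ is congruent to $\xi_1$ or to $\xi_2$. So these $\mathbf{U}_v$-eigenvalues are all congruent to the same sign, contrary to our choice.

Thus $f$ is an ordinary cusp form. The Hida family through $f$ \cite[Thm.\ 3]{Wil88} contains an ordinary cuspidal eigenform of parallel weight $2$, unramified outside $p\fn$, with residual representation $\phi\chibar_1 \oplus \chibar_2$. At $v \mid \fn$ the two residual characters differ on inertia. So this eigenform is not special at $v$, and its Galois representation is potentially unramified there.

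After base change to $F'$, its central character has $p$-power order. Since $p$ is odd, a twist of $p$-power order makes the central character trivial.
\end{proof}

\begin{lemma}\label{lem_reduction}
In proving Thm.\ \ref{thm_main}, we may assume that (A1)--(A3) hold and that some $\pi \in \cA$ is unramified outside $S_p$.
\end{lemma}
\begin{proof}
By \cite[Lem.\ 4.1.2]{CHT}, there are soluble totally real extensions of $F$ with prescribed Galois completions at finitely many finite places, linearly disjoint from the field cut out by $\chibar_1$ and $\chibar_2$. That field contains $\zeta_p$, so such extensions preserve hypothesis (3).

Make one such extension to reach the situation of Lem.\ \ref{lem_residual}. Then pass to a field $F'$ as in that lemma, and let $\pi$ be the representation it provides. The field $F'$ has even degree. It is again linearly disjoint from the field cut out by the $\chibar_i$, since $S_p$ splits completely in the latter.

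The remaining requirements on $\rho$ and $r_\pi$ concern finitely many places, and each holds over every sufficiently large local extension. Away from $p$ this follows from Grothendieck's monodromy theorem. At $p$ it is enough to make the local degrees exceed $4$, and to make the characters $\psi_v$ of $\rho$ and $r_\pi$ take values in the torsion-free group $1 + p\Zpbar$. One more extension achieves all of this.
\end{proof}

\subsection{Proof of Thm.\ \ref{thm_main}}
Make the assumptions of Lem.\ \ref{lem_reduction}, and put $e_0 = e(H_0(S_0))$. If $e_0 = \infty$, then $H_0(S_0)/\fp$ has positive $\cO$-rank, and the theorem follows from Prop.\ \ref{prop_hida}(3). Suppose therefore that $e_0$ is finite. Let
\[ \ell = |S_0| + 2h^1(G_{F,S},\chibar\omega) + 2h^1(G_{F,S},\chibar^{-1}\omega), \]
take $C$ as in Prop.\ \ref{prop_lowering}, and choose $N > 3^\ell(e_0 + C)$.

For each sign $s$, apply Lem.\ \ref{lem_chebotarev} with $\nu = \chibar^{-s}\omega$, $\gamma = c$, $n = N$ and $\Sigma = S$. This gives disjoint sets $T_+$ and $T_-$ of $N$-good places. Put $\eta_v = s$ for $v \in T_s$, and $\eta_v = 1$ for $v \in S_0$. At all of these places $\tr\rhobar(\Frob_v) = \eta_v(1+q_v)$.

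By Lem.\ \ref{lem_reduction}, the module $H_{\St}$ for $Z = \varnothing$ is non-zero. Using Prop.\ \ref{prop_raising}, add the places of $S_0 \cup T_+ \cup T_-$ one at a time, each together with a new $N$-good place $u$. Let $T$ consist of $T_+$, $T_-$ and these new places. Then $|T| = \ell$, and both hypotheses of Prop.\ \ref{prop_lifting} hold. Hence
\[ e(H_0(S_0 \cup T)) \geq N. \]

Write $T = \{v_1, \dots, v_\ell\}$ and $e_j = e(H_0(S_0 \cup \{v_1, \dots, v_j\}))$. We claim that $e_j + C \leq 3^j(e_0 + C)$ for $0 \leq j \leq \ell$. If this holds for $j - 1$, then
\[ 3e_{j-1} + C \leq 3^j(e_0 + C) - 2C < N. \]
So Prop.\ \ref{prop_lowering} gives $e_j \leq 3e_{j-1} + C$, and the claim holds for $j$. In particular $e_\ell < N$, a contradiction. \qed

\end{document}
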